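\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\EE}{\mathbb E}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Br}{\operatorname{Br}}
\newcommand{\into}{\hookrightarrow}\newcommand{\fq}{\mathfrak q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Classification of symmetry protected states of quantum spin chains without ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

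\begin{document}
\maketitle

\begin{abstract}
If ancillas may be added, symmetry protected states of spin chains with a compact unitary symmetry group $G$ are known to be classified by $H^2(G,U(1))$. We classify these states on a fixed chain, without ancillas, for an arbitrary group of unitary and antiunitary on-site symmetries. The complete invariant is the sequence of projective representations carried by the leading Schmidt spaces, up to interlacing. When all sites are alike, it reduces to a cohomology class exactly when the symmetry has no invariant continuous charge. The classification covers all gapped ground states of interactions with superpolynomial decay, which we prove to be short-range entangled.
\end{abstract}

\section{Introduction}

Two symmetric ground states of a spin chain are in the same phase if a symmetric quasi-local evolution of finite duration takes one to the other. The standard invariant is the cohomology class of the projective representation that the symmetry group $G$ induces on a half-chain. The existing proofs that this index is complete first attach auxiliary spins, or ancillas, to every site, in representations chosen to suit the two states. This turns the phases into a group, but it changes the physical system. It leaves open, for instance, whether the spin-1 chain itself has exactly two rotation invariant phases. It can also erase information, since phases may be fragile, that is, distinct until ancillas are added \cite{EPW}.

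The cohomological picture arose from matrix product states \cite{PTBO,CGW,SPC}. Ogata defined the index on infinite chains \cite{Og1,Og2}. For finite $G$ she proved it complete for a coarser relation, which allows arbitrary symmetric automorphisms of the two half-chains \cite{Og2}. Completeness under quasi-local evolutions, with ancillas, was proved by Kapustin, Sopenko and Yang for finite unitary $G$ \cite{KSY}. De Oliveira Carvalho, De Roeck and Jappens extended it to compact metrizable unitary $G$, with ancillas of bounded dimension \cite{CDJ}. Both theorems assume that the states can be disentangled, after stacking, once the symmetry is ignored. De Roeck, Fraas and de O.~Carvalho verified this assumption for gapped ground states of finite-range interactions \cite{DFC}.

We remove the ancillas, the restrictions on $G$ and the finite-range assumption. For every chain of bounded on-site dimension and every on-site symmetry, we determine the set of phases on that chain. The theorem of \cite{CDJ} is a short consequence.

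Several ingredients come from earlier work. Sweeping along the chain with an infinite product of local evolutions is the strategy of \cite{KSY,Sop}. The use of the leading Schmidt space is due to \cite{CDJ}, and the use of trace-norm decay of correlations to cut a state is as in \cite{DFC}. Our normal form is the isometric valence bond state of \cite{CGW,SPC}, and our equivalence relation resembles Elliott's intertwining of inductive systems \cite{Ell}. The area law in Section~\ref{sec.gap} adapts the method of \cite{ALV,AKLV}. The main new step is to reach the normal form inside the given chain, by storing the virtual spins in blocks that the sweep has already passed.

\section{Setup and Main Result}

\subsection{Algebras}

Each $j\in\ZZ$ carries a Hilbert space $\cH_j$ of dimension at most $d$. We write $\cA$ for the quasi-local algebra, $\cA_X$ for the subalgebra of $X\subset\ZZ$, and $\EE_X$ for the tracial conditional expectation onto $\cA_X$. For finite $X$, $\cH_X=\bigotimes_{j\in X}\cH_j$. Intervals consist of integers, $L_x=(-\infty,x)$ and $R_x=[x,\infty)$. The set of sites within distance $r$ of $X$ is $X^{+r}$.

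\subsection{Locally generated automorphisms}

Let $\cF$ be the set of positive non-increasing functions on $\{0,1,\dots\}$ that decay faster than every power. Constants $C,c$ and functions $\tilde f\in\cF$ may change from line to line. They do not depend on positions or on the length scales $r,\ell$.

An \emph{interaction} is a family of Hermitian $H(S)\in\cA_S$, indexed by finite sets, such that for some $f\in\cF$
\[
\|H\|_f=\sup_j\sum_{S\ni j}\frac{\|H(S)\|}{f(1+\operatorname{diam}S)}<\infty .
\]
A time-dependent interaction (TDI) is a map $[0,1]\ni s\mapsto H(s)$ that is bounded and strongly measurable in one of these norms. It generates automorphisms $\alpha_s$ with $\partial_s\alpha_s(A)=\alpha_s([iH(s),A])$, and $\alpha=\alpha_1$ is a \emph{locally generated automorphism} (LGA). We write $\alpha^X_s$ for the evolution generated by the terms contained in $X$.

LGA's form a group. We use two standard consequences of the Lieb--Robinson bound; see \cite[Section 3]{NSY} and \cite[Appendix A]{CDJ}.
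\begin{enumerate}
\item[(L1)] There are $\mathsf v>0$ and $F\in\cF$, depending only on $f$ and $\sup_s\|H(s)\|_f$, such that
\[
\|\alpha_t(A)-\alpha_t^{X^{+r}}(A)\|\le |t|e^{\mathsf v|t|}F(r)\|A\|,\qquad A\in\cA_X,
\]
whenever $X$ is a union of at most two intervals. Here $A$ may also act on a spectator system. For time-independent $H$ the bound holds for all $t\in\RR$.
\item[(L2)] If two TDI's differ by a norm-summable family of terms, their LGA's differ by an inner automorphism. In particular $\alpha=\Ad(W_x)\circ(\alpha^{L_x}\otimes\alpha^{R_x})$ for a unitary $W_x\in\cA$, and $\|W_x-\EE_{[x-r,x+r)}W_x\|\le\tilde f(r)$.
\end{enumerate}

\subsection{States}

A pure state $\psi$ is \emph{short-range entangled} (SRE) if it is the image of a pure product state on the same chain under an LGA. It is \emph{invertible} if $\psi\otimes\psi'$ is SRE for some pure state $\psi'$ on a second chain. This includes the stably SRE states of \cite{CDJ}. It is a \emph{gapped ground state} of an interaction $H$ if, for some $\gamma>0$ and all local $A$,
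\begin{equation}\label{eq.gap}
\psi(A^*[H,A])\ge\gamma\big(\psi(A^*A)-|\psi(A)|^2\big).
\end{equation}
Equivalently, $\psi$ is stationary, and its GNS Hamiltonian and GNS vector satisfy $\mathsf H\Omega=0$ and $\mathsf H\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. Finally, $\psi$ is \emph{rapidly mixing} if for some $f\in\cF$
\begin{equation}\label{eq.mix}
\big\|\psi|_{L_x\cup R_y}-\psi|_{L_x}\otimes\psi|_{R_y}\big\|\le f(y-x),\qquad x\le y .
\end{equation}

\subsection{Symmetries}

Let $G$ be any group, with a homomorphism to $\ZZ_2$ that marks the antiunitary elements. In every representation, linear or projective, marked elements act antiunitarily and the others unitarily. Intertwiners are complex linear. We write $E\into E'$ if there is an injective intertwiner, which can be made isometric by polar decomposition. The conjugate of $E$ is $\bar E$. The identity of $E$, normalized, is an invariant unit vector $\iota\in\bar E\otimes E$.

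Each $\cH_j$ carries a linear representation $U_j$. Conjugation by $\bigotimes_jU_j(g)$ defines a linear or antilinear automorphism $\beta_g$ of $\cA$. An operator is \emph{invariant} if all $\beta_g$ fix it, and a state is invariant if $\psi\circ\beta_g=\psi$ on Hermitian elements. A TDI and its LGA are \emph{equivariant} if all $iH(s,S)$ are invariant. For equivariant TDI's the unitaries in (L2) are invariant, since they solve a differential equation with invariant generator.

\begin{definition}
A \emph{$G$-state} is a pure, invariant, rapidly mixing state. Two $G$-states on the same chain are \emph{$G$-equivalent} if $\psi'=\psi\circ\alpha$ for an equivariant LGA $\alpha$.
\end{definition}

Theorem~\ref{thm.states} shows that this agrees with the notion of $G$-state in \cite{CDJ}. States on possibly different chains are \emph{stably equivalent} if they become $G$-equivalent after stacking with products of invariant on-site vectors and identifying the on-site spaces by unitary intertwiners.

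For a topological group $G$, call a finite-dimensional projective representation $J$ continuous if $J\otimes\bar J$ is. Identify $J$ with $J'$ if, after a change of phases, $J\otimes\bar J'$ is a continuous linear representation. The classes form a group $\Br(G)$ under tensor product. For compact metrizable $G$ this is the Borel cohomology group $H^2(G,U(1))$, with antiunitary elements acting on $U(1)$ by conjugation. Indeed, every Borel multiplier is carried by a finite-dimensional subrepresentation of the twisted regular representation; cf.\ \cite[Section 3.1]{CDJ}.

\subsection{Edge sequences}

Let $J_x,J'_y$ be projective representations with the same multiplier, attached to positions $x<y$. We write
\[
J_x\prec J'_y\qquad\text{if}\qquad J_x\otimes\bar J'_y\into\cH_{[x,y)} .
\]
Inserting $\iota\in\bar J'_y\otimes J'_y$ shows that $\prec$ is transitive.

\begin{definition}
An \emph{edge sequence} is a sequence $(J_x)_{x\in\ZZ}$ of nonzero finite-dimensional projective representations, with a common multiplier, such that for some $r$ we have $J_x\prec J_y$ whenever $y-x\ge r$. Two edge sequences are \emph{equivalent} if, after multiplying all $J'_x$ by one function $G\to U(1)$, there is an $r$ with
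\[
J_x\prec J'_y\quad\text{and}\quad J'_x\prec J_y\qquad\text{whenever }y-x\ge r .
\]
\end{definition}

The edge sequence of a $G$-state is constructed in Section~\ref{sec.edge}. Its term $J_x$ is the top eigenspace of the reduced density matrix on $R_x$.

\subsection{Main result}

\begin{theorem}\label{thm.main}
Fix any chain and any on-site action of any group $G$. Taking the edge sequence is a bijection from $G$-equivalence classes of $G$-states onto equivalence classes of edge sequences.
\end{theorem}

\begin{theorem}\label{thm.states}
For a pure state the following are equivalent: (a) it is SRE; (b) it is invertible; (c) it is rapidly mixing; (d) it is a gapped ground state of an interaction.
\end{theorem}

The invariant becomes explicit on a \emph{homogeneous} chain, where $\cH_j=V$ and $U_j=U$ for all $j$. Let $\Gamma$ be the closure of $U(1)\cdot U(G)$. Then $K=\Gamma/U(1)$ is the compact Lie group that acts effectively, and $J_0$ defines an index $\sigma(\psi)\in H^2(K,U(1))$.

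Let $\fq$ be the real space of \emph{invariant charges}: Hermitian $Q$ on $V$ that commute with $\Gamma$ and satisfy $e^{i\RR Q}\subset\Gamma$. Let $V_i$ be their joint eigenspaces, $q_i\in\fq^*$ the joint eigenvalues, and $\Delta$ the convex hull of the $q_i$. Define the \emph{charge profile} $N_\psi(x,y)\in\fq^*$ by $Q\mapsto\sum_{x\le j<y}\psi(Q_j)$. Call $\psi$ \emph{unsaturated} if, for all sufficiently long intervals, $N_\psi(x,y)/(y-x)$ lies in a fixed compact subset of the relative interior of $\Delta$.

\begin{theorem}\label{thm.hom}
Consider a homogeneous chain with $\dim V\ge2$.
\begin{enumerate}
\item[(i)] If $\psi,\psi'$ are $G$-equivalent, then $\sigma(\psi)=\sigma(\psi')$ and $N_\psi-N_{\psi'}$ is bounded. For unsaturated states the converse holds.
\item[(ii)] Every index occurs together with every profile $(y-x)\nu+O(1)$, for $\nu$ in the relative interior of $\Delta$.
\item[(iii)] If $\fq=\RR1$, then $\sigma$ is a bijection from $G$-equivalence classes onto $H^2(K,U(1))$. Otherwise each index is shared by uncountably many classes.
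\item[(iv)] Let $\psi$ be invariant under some nonzero translation, with mean charge $\nu\in\Delta$ per site. Let $V_\nu$ be the sum of the $V_i$ with $q_i$ in the smallest face containing $\nu$. Then $\psi$ is supported on $V_\nu$ at every site. Two such states are $G$-equivalent if and only if they have the same $\nu$, and the same index on the chain with on-site space $V_\nu$.
\end{enumerate}
\end{theorem}

The condition $\fq=\RR1$ holds for finite groups, compact semisimple Lie groups and $O(2)$. Thus the spin-1 chain has exactly two phases for each of $SO(3)$, the group of $\pi$-rotations about the three axes, and time reversal. It also has two phases for $G=SU(2)$, although $H^2(SU(2),U(1))=0$. Saturated states can carry further invariants, which Theorem~\ref{thm.main} detects. For hard-core bosons with $G=U(1)$, the vacuum and a state with one localized particle are inequivalent, although their indices agree and their profiles differ by a bounded amount.

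\begin{corollary}\label{cor.stable}
Let $G$ be any topological group, and consider chains with continuous on-site representations. Then $\psi\mapsto[J_0]$ is an isomorphism from the stable equivalence classes, with stacking, onto $\Br(G)$.
\end{corollary}

For compact metrizable unitary $G$ this is the main theorem of \cite{CDJ}. For $G=\ZZ^2$ it gives $\mathbb Q/\ZZ$, a proper subgroup of $H^2(\ZZ^2,U(1))=U(1)$.

\begin{corollary}\label{cor.path}
Let $H_0,H_1$ be interactions with invariant terms on the same chain. Suppose they have invariant gapped ground states, with gap at least $\gamma$, whose edge sequences are equivalent. Then $H_0$ and $H_1$ are joined by a path of interactions with invariant terms, continuous in some $\|\cdot\|_f$, each having an invariant gapped ground state with gap at least $\gamma$.
\end{corollary}

We do not claim that this path has finite range, or that our evolutions are translation invariant. For finite-range interactions, (d)$\Rightarrow$(a) in Theorem~\ref{thm.states} is the theorem of \cite{DFC}, which gives exponential tails in that case. With ancillas, (b)$\Rightarrow$(a) is in \cite{KSY}.

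\section{The edge sequence of a G-state}\label{sec.edge}

\subsection{Construction}

\begin{lemma}\label{lem.lga}
LGA's preserve rapid mixing.
\end{lemma}
\begin{proof}
Let $A\in\cA_{L_x\cup R_y}$ and $r=\lfloor(y-x)/3\rfloor$. The terms joining $L_{x+r}$ to $R_{y-r}$ have total norm at most $\tilde f(r)$. By (L1), $\alpha(A)$ is therefore within $\tilde f(r)\|A\|$ of $(\alpha^{L_{x+r}}\otimes\alpha^{R_{y-r}})(A)$. So $(\psi\circ\alpha)|_{L_x\cup R_y}$ is within $\tilde f(r)$ of a product state, hence within $3\tilde f(r)$ of the product of its marginals.
\end{proof}

Let $\psi$ be a $G$-state. By \eqref{eq.mix} and \cite[Corollary 2.6.11]{BR}, it is quasi-equivalent to $\psi|_{L_0}\otimes\psi|_{R_0}$. This is the split property: the GNS space is a product $\cH=\cH_{L_0}\otimes\cH_{R_0}$ of irreducible representations of the half-chain algebras (see also \cite{DFC}). Moving finitely many sites gives $\cH=\cH_{L_x}\otimes\cH_{[x,y)}\otimes\cH_{R_y}$ for all $x\le y$.

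We omit the representation from the notation. We write $\xi|_X$ for the reduced density matrix of a vector $\xi$, and $\rho_X=\Omega|_X$. By Kaplansky's theorem, \eqref{eq.mix} holds for density matrices in trace norm. Consequently
\begin{equation}\label{eq.M}
\big\|\xi|_{L_x\cup R_y}-\xi|_{L_x}\otimes\rho_{R_y}\big\|_1\le\|b\|^2f(y-x)\qquad\text{if }\xi=b\Omega,\ b\in\cB(\cH_{L_x}),
\end{equation}
and the mirror image of this bound holds too.

The symmetry is implemented by a representation $u$ that fixes $\Omega$. By irreducibility $u=u_x^L\otimes u_x^R$, with projective factors. We choose their phases so that
\begin{equation}\label{eq.phase}
u^R_x=U_{[x,y)}\otimes u^R_y,\qquad x<y .
\end{equation}
This determines all the $u_x^R$, up to isomorphism and one common function $G\to U(1)$.

Fix $r$ with $f(r)\le1$. The support projection of $\rho_{L_x\cup R_{x+r}}$ has rank at most $d^r$, and it has weight at least $1/2$ in $\rho_{L_x}\otimes\rho_{R_{x+r}}$. Hence
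\begin{equation}\label{eq.lambda}
\|\rho_{R_x}\|=\|\rho_{L_x}\|\ge\lambda:=d^{-r}/2\qquad\text{for all }x .
\end{equation}
Let $P^L_x,P^R_x$ project onto the top eigenspaces of $\rho_{L_x},\rho_{R_x}$, and let $J_x=\operatorname{Ran}P^R_x$, with the action $u^R_x$. Then $\dim J_x\le1/\lambda$ and $P^L_x\Omega=P_x^R\Omega$. This vector has squared norm $p_x\ge\lambda$, and it is invariant and maximally entangled. It identifies $\operatorname{Ran}P^L_x$ with $\bar J_x$ in such a way that
\[
p_x^{-1/2}P^L_x\Omega=\iota_x\in\bar J_x\otimes J_x .
\]

\begin{proposition}\label{prop.inv}
$(J_x)$ is an edge sequence. $G$-equivalent states have equivalent edge sequences.
\end{proposition}
\begin{proof}
The invariant vector $P^L_xP^R_y\Omega\in\bar J_x\otimes\cH_{[x,y)}\otimes J_y$ can be written as
\begin{equation}\label{eq.S}
(p_xp_y)^{-1/2}P^L_xP^R_y\Omega=(1\otimes S\otimes1)(\iota_x\otimes\iota_y),
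\end{equation}
with an intertwiner $S:J_x\otimes\bar J_y\to\cH_{[x,y)}$. Compressing \eqref{eq.mix} by $P^L_x\otimes P^R_y$ gives
\begin{equation}\label{eq.SS}
\|S^*S-1\|\le f(y-x)/\lambda^2 .
\end{equation}
So $S$ is injective when $y-x$ is large.

Now let $\psi'=\psi\circ\alpha$ with $\alpha$ equivariant. By (L2), $\psi'$ is the state of the invariant vector $\Omega'_x=W_x^*\Omega$ in the representation twisted by $\alpha^{L_x}\otimes\alpha^{R_x}$. This representation is split at $x$, and $u^R_x$ still implements the symmetry on its right factor. Let $J'_x\subset\cH_{R_x}$ be the top eigenspace of $\Omega'_x|_{R_x}$.

For $x<y$, (L2) gives $\alpha^{R_x}=\Ad(W)\circ(\mathrm{id}\otimes\alpha^{R_y})$ with an invariant unitary $W\in\cA_{R_x}$. This $W$ intertwines the two twisted representations of $\cA_{R_x}$ and commutes with $u_x^R$. The phases therefore obey \eqref{eq.phase}, and $(J'_x)$ is the edge sequence of $\psi'$.

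Up to an error $\tilde f(y-x)$, the unitary $W_y$ is supported to the right of $(x+y)/2$. By the mirror image of \eqref{eq.M}, $\Omega'_y|_{L_x\cup R_y}$ is within $\tilde f(y-x)$ of $\rho_{L_x}\otimes\Omega'_y|_{R_y}$. Both factors have norm bounded below, by \eqref{eq.lambda} for $\psi$ and $\psi'$. The argument for \eqref{eq.SS}, applied to $\Omega'_y$, gives $J_x\prec J'_y$ for large $y-x$. Using $\Omega'_x$ instead gives $J'_x\prec J_y$.
\end{proof}

\subsection{Valence bond states}

Take cuts $x_k=x_0+k\ell$, projective representations $J_{x_k}$ with a common multiplier, and isometric intertwiners
\[
T_k:J_{x_k}\otimes\bar J_{x_{k+1}}\to\cH_{[x_k,x_{k+1})} .
\]
The \emph{valence bond state} with these data is obtained by applying $\bigotimes_kT_k$ to $\bigotimes_k\iota_{x_k}$. It is pure and invariant, and it satisfies \eqref{eq.mix} with left side zero for $y-x\ge2\ell$. Its Schmidt spectrum at $x_k$ is flat, and its edge sequence takes the value $J_{x_k}$ there. Merging consecutive blocks presents the same state as a valence bond state with fewer cuts.

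\begin{lemma}\label{lem.vbs}
Valence bond states with the same cuts and the same $J_{x_k}$ are $G$-equivalent.
\end{lemma}
\begin{proof}
To replace $T_k$ by $T'_k$, consider the invariant unit vectors
\[
\phi=T_k(\iota_{x_k}\otimes\iota_{x_{k+1}}),\qquad \phi'=T'_k(\iota_{x_k}\otimes\iota_{x_{k+1}})
\]
in $\bar J_{x_k}\otimes\cH_{[x_k,x_{k+1})}\otimes J_{x_{k+1}}$. If $G$ has antiunitary elements, their inner product is real. In all cases we may therefore multiply $T_k'$ by a phase, keeping it an intertwiner, so that $\langle\phi,\phi'\rangle\ge0$. The rotation from $\phi$ to $\phi'$ in their plane has an invariant anti-Hermitian generator $a$ with $\|a\|\le\pi/2$.

Extend $a$ by the identity on $J_{x_{k-1}}$ and $\bar J_{x_{k+2}}$, and conjugate it by the isometry $T_{k-1}\otimes T_{k+1}$. The result is an invariant generator on three physical blocks, whose exponential replaces $T_k$ by $T'_k$. Do this simultaneously for all $k$ in one residue class modulo $3$, and then for the other two classes.
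\end{proof}

\subsection{Completeness of Classification}

The following is proved in Section~\ref{sec.complete}.

\begin{proposition}\label{prop.normal}
Let $\psi$ be a $G$-state with edge sequence $(J_x)$. For every sufficiently large even $\ell$, $\psi$ is $G$-equivalent to a valence bond state with cuts $k\ell$ and bond representations $J_{k\ell}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The map is well defined by Proposition~\ref{prop.inv}. Any edge sequence agrees on $\ell\ZZ$, for large $\ell$, with that of a valence bond state. The two are equivalent because $\prec$ is transitive. This proves surjectivity.

Suppose that $\psi,\psi'$ have equivalent edge sequences $J,J'$. For large even $\ell$ there is a valence bond state $\omega$ with bonds $J_{k\ell}$ for even $k$ and $J'_{k\ell}$ for odd $k$. Merge blocks so that only the even cuts remain. Proposition~\ref{prop.normal} and Lemma~\ref{lem.vbs} then show that $\omega$ is $G$-equivalent to $\psi$. Keeping the odd cuts instead shows that it is $G$-equivalent to $\psi'$.
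\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.states}, except (d)$\Rightarrow$(c)]
Clearly (a) implies (b). Lemma~\ref{lem.lga} and restriction to the first chain give (b)$\Rightarrow$(c). For trivial $G$, every edge sequence is equivalent to the constant sequence $\CC$, which belongs to a product state. So (c)$\Rightarrow$(a) by Theorem~\ref{thm.main}.

If $\psi$ is a gapped ground state of $H$, then $\psi\circ\alpha$ is one of $\alpha^{-1}(H)$, with the same gap. Here each $\alpha^{-1}(H(S))$ is split into local terms by telescoping the $\EE_{S^{+r}}$, which gives an interaction by the Lieb--Robinson bound. A pure product state is a gapped ground state of an on-site interaction, so (a)$\Rightarrow$(d).
\end{proof}

The remaining implication is proved in Section~\ref{sec.gap}.

\begin{proof}[Proof of Corollary~\ref{cor.path}]
By Theorems~\ref{thm.states} and~\ref{thm.main}, the ground states satisfy $\psi_1=\psi_0\circ\alpha_1$ for an equivariant TDI. First follow the path $\alpha_s^{-1}(H_0)$, localized as above. Then interpolate linearly to $H_1$. On the second leg $\psi_1$ remains a gapped ground state, because \eqref{eq.gap} is linear in $H$.
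\end{proof}

\section{Technical Preliminaries}

We use Uhlmann's theorem \cite{Uhl} in the following form. If two unit vectors have marginals on one tensor factor within trace distance $\epsilon$, then a unitary on the other factor makes their inner product at least $1-\epsilon/2$.

To \emph{average} an element of a finite-dimensional matrix algebra with a $G$-action means to take the element of least Hilbert--Schmidt norm in the closed convex hull of its orbit. That element is invariant, so no topology on $G$ is needed.

\subsection{Local tests for a state}

\begin{lemma}\label{lem.test}
Let $\Omega\in\cH_A\otimes\cH_B\otimes\cH_C$ be a unit vector, with $\cH_A,\cH_B$ finite-dimensional and $\|\rho_{AC}-\rho_A\otimes\rho_C\|_1\le\epsilon$. There is an operator $0\le\Theta\le1$ on $\cH_{AB}$ with $\langle\Omega,(1-\Theta)\Omega\rangle\le\epsilon$ such that, for every Hilbert space $\cM$ and unit vector $v\in\cH_{AB}\otimes\cM$,
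\[
\big\|v|_{A\cM}-\rho_A\otimes v|_{\cM}\big\|_1\le4\langle v,(1-\Theta)v\rangle^{1/2}.
\]
\end{lemma}
\begin{proof}
Purify $\rho_A$ by $\phi\in\cH_{AB_1}$ and $\rho_C$ by $\phi'\in\cH_{B_2C}$. Uhlmann's theorem gives an isometry $Y:\cH_B\to\cH_{B_1B_2}$ with $|\langle\phi\otimes\phi',Y\Omega\rangle|\ge1-\epsilon/2$. Put $\Theta=Y^*(|\phi\rangle\langle\phi|\otimes1)Y$. If $\langle v,(1-\Theta)v\rangle=t$, then $Yv$ is within trace distance $2\sqrt t$ of a unit vector $\phi\otimes v'$. So $v|_{A\cM}$ is within $2\sqrt t$ of $\rho_A\otimes v'|_\cM$, and $v'|_\cM$ is within $2\sqrt t$ of $v|_\cM$.
\end{proof}

\subsection{Connecting invariant vectors}

\begin{lemma}\label{lem.rot}
Let $G$ be represented on a Hilbert space. Let $\cN_1\subset\cN_2\subset\cdots$ be finite-dimensional unital subfactors of its bounded operators, each preserved by $G$. Let $\Omega,\xi$ be invariant unit vectors and $2=\epsilon_0\ge\epsilon_1\ge\cdots$, with $\sum\epsilon_n^{1/8}<\infty$. Assume that, as states,
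\begin{enumerate}
\item[(a)] $\|\Omega|_{\cN_n\vee\cN_{n+1}'}-\Omega|_{\cN_n}\otimes\Omega|_{\cN'_{n+1}}\|\le\epsilon_n$,
\item[(b)] $\|\Omega|_{\cN_n'}-\xi|_{\cN_n'}\|\le\epsilon_n$.
\end{enumerate}
Then there are invariant anti-Hermitian $a_n\in\cN_{n+1}$ with $\|a_n\|\le C\epsilon_{n-1}^{1/8}$, $C$ universal, such that $w=\cdots e^{a_2}e^{a_1}$ maps $\xi$ to a multiple of $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $a_1,\dots,a_{n-1}$ have been constructed. Put $\xi_n=e^{a_{n-1}}\cdots e^{a_1}\xi$ and $\delta=\epsilon_n^{1/4}$.

Average the operator $\Theta\in\cN_{n+1}$ that Lemma~\ref{lem.test} provides from (a). Let $\Pi$ be the spectral projection of the average onto $[1-\delta^2,1]$. It is invariant, and $\|(1-\Pi)\Omega\|\le\delta$. For a unit vector $v\in\operatorname{Ran}\Pi$ we have $\inf_g\langle gv,(1-\Theta)gv\rangle\le\delta^2$. Since $\Omega$ is invariant, $v$ and $\Omega$ differ by at most $4\delta$ on $\cN_n$. Therefore
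\begin{equation}\label{eq.ltqo}
\|\Pi A\Pi-\langle\Omega,A\Omega\rangle\Pi\|\le8\delta\|A\|,\qquad A\in\cN_n .
\end{equation}

Hypothesis (b) also holds for $\xi_n$, since the earlier gates lie in $\cN_n$. Uhlmann's theorem and averaging give an invariant contraction $b\in\cN_n$ with $\|b\Omega-\xi_n\|\le\delta^2$. Multiply $\xi_n$ and $b$ by a phase, which is a sign if $G$ has antiunitary elements, so that
\[
\xi_n=\cos\theta\,\Omega+y,\qquad y\perp\Omega,\qquad0\le\theta\le\pi/2 .
\]
If $\theta=0$, take $a_n=0$. Otherwise set $Y=(1-\Pi)b\Pi$. Then $Y^2=0$, and \eqref{eq.ltqo} gives, up to errors $O(\delta)$,
\[
Y\Omega\approx y,\qquad Y^*\Omega\approx0,\qquad Y^*Y\approx\sin^2\theta\,\Pi .
\]
Hence also $Yy\approx0$ and $Y^*y\approx\sin^2\theta\,\Omega$. Put
\[
a_n=\frac{\theta}{\sin\theta}(Y^*-Y),\qquad \xi(t)=\cos(t\theta)\,\Omega+\frac{\sin(t\theta)}{\sin\theta}\,y .
\]
These relations give $\dot\xi(t)=-a_n\xi(t)+O(\delta)$ for $0\le t\le1$. So $\|e^{a_n}\xi_n-\Omega\|\le C\delta$. Also $\|a_n\|\le C(\theta+\delta^{1/2})$, and $\theta\le C\epsilon_{n-1}^{1/4}$ by the previous step.
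\end{proof}

\subsection{Composition of LGA's}

The next lemma is a version of one in \cite{Sop,CDJ}. We prove it because we need equivariance, and a threshold that depends only on the decay function.

\begin{lemma}\label{lem.prod}
For each $f_0\in\cF$ there is an $\ell_0$ with the following property. Let $\ell\ge\ell_0$ be even. For $k,n\ge1$ let $a_{k,n}$ be invariant, anti-Hermitian and supported in $[k\ell-2^{n+2},k\ell+2^{n+2})$, with $\|a_{k,n}\|\le f_0(2^n)$. Put $w_k=\cdots e^{a_{k,2}}e^{a_{k,1}}$. Then $\Ad(w_1\cdots w_N)$ converges strongly to an equivariant LGA as $N\to\infty$.
\end{lemma}
\begin{proof}
Divide $\ZZ$ into cells $[j\ell-\ell/2,j\ell+\ell/2)$. Write $w_k=w'_kv_k$, where $v_k$ collects the gates with $2^{n+2}\le\ell/2$, which lie in cell $k$. Then
\[
w_1\cdots w_N=w''_1\cdots w''_N\,v_1\cdots v_N,\qquad w_k''=\Ad(v_1\cdots v_{k-1})(w'_k).
\]
The $v_k$ form an equivariant finite-depth circuit, so it suffices to treat the $w''_k$.

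These consist of a linearly ordered family of gates $e^{a_m}$, where $m=(k,n)$ and $2^{n+3}>\ell$. Each $a_m$ is invariant, has norm at most $f_0(2^n)$, and is supported in an interval $Z_m$ of at most $C2^n$ cells around cell $k$. Define the symmetric kernel
\[
\kappa(i,j)=4\sum_{m:\,Z_m\ni i,j}\|a_m\| .
\]
Its row sums are at most $C\sum_{2^{n+3}>\ell}4^nf_0(2^n)$, which is at most $1/2$ for $\ell\ge\ell_0$. All its moments $\sup_i\sum_j\kappa(i,j)|i-j|^p$ are finite. The $p$-th moment of $\kappa^n$ is at most $C_pn^p2^{-n}$, so $\mathcal G=\sum_{n\ge0}\kappa^n$ has finite moments too.

Let $\delta_j(A)$ be the supremum of $\|[A,B]\|$ over contractions $B$ in cell $j$. Averaging over the unitaries of one cell at a time gives, for any set $Z$ of cells,
\begin{equation}\label{eq.osc}
\|A-\EE_{Z^c}A\|\le\sum_{j\in Z}\delta_j(A),\qquad\text{hence}\qquad\|[a_m,A]\|\le2\|a_m\|\sum_{j\in Z_m}\delta_j(A).
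\end{equation}
So conjugation by $e^{sa_m}$, $|s|\le1$, leaves $\delta_i$ unchanged for $i\notin Z_m$, and otherwise raises it by at most $4\|a_m\|\sum_{j\in Z_m}\delta_j(A)$. Apply finitely many distinct gates to $A$ in any order, and let $D_i$ be the largest value of $\delta_i$ encountered. Then $D$ is bounded and $D\le\delta(A)+\kappa D$. Therefore
\begin{equation}\label{eq.D}
D\le\mathcal G\delta(A).
\end{equation}

For finitely supported $\mathbf s=(s_m)$ with $|s_m|\le1$, let $\alpha_{\mathbf s}$ be conjugation by the ordered product of the $e^{s_ma_m}$. Differentiating in each $s_m$ and using \eqref{eq.osc} and \eqref{eq.D}, we get
\begin{equation}\label{eq.lip}
\|\alpha_{\mathbf s}(A)-\alpha_{\mathbf s'}(A)\|\le2\sum_m|s_m-s'_m|\,\|a_m\|\sum_{j\in Z_m}(\mathcal G\delta(A))_j .
\end{equation}
The same bound holds for the reversed order. For local $A$ the series $\sum_m\|a_m\|\sum_{j\in Z_m}(\mathcal G\delta(A))_j$ converges, with sum at most $C\sum_j\delta_j(A)$.

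Take $s_m=s$ for $m$ in a finite set $\Lambda$, and $s_m=0$ otherwise. The resulting evolution is generated by
\[
iH_\Lambda(s)=\sum_{m\in\Lambda}y_m(s),\qquad y_m(s)=\Ad\Big(\prod_{m'\in\Lambda,\ m'>m}e^{sa_{m'}}\Big)^{-1}(a_m).
\]
Each $y_m$ is invariant. By \eqref{eq.osc} and \eqref{eq.D}, it differs from its conditional expectation onto the cells within distance $r$ of $Z_m$ by at most $\|a_m\||Z_m|\tilde f(r)$. Telescoping these conditional expectations makes $H_\Lambda$ an equivariant TDI, with a norm bound independent of $\Lambda$.

By \eqref{eq.lip}, each $y_m(s)$ converges as $\Lambda$ exhausts the gates, and it is Lipschitz in $s$ with constant $C\|a_m\||Z_m|$. So $H_\Lambda$ converges termwise to an equivariant TDI $H$, continuous in $s$ in a suitable norm $\|\cdot\|_f$. By (L1), the LGA's of $H_\Lambda$ converge strongly to that of $H$. By \eqref{eq.lip}, this limit is also the limit of $\Ad(w''_1\cdots w''_N)$.
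\end{proof}

\section{Proof of Completeness of Classification}\label{sec.complete}

We prove Proposition~\ref{prop.normal}. Let $x_k=k\ell$, with $\ell$ so large that $f(\ell)\le\lambda^2/2$.

\subsection{Approximants}

For $x=x_k$ and $y=x_{k+1}$, take $S$ from \eqref{eq.S} and define the isometric intertwiner $T_k=S(S^*S)^{-1/2}$. For $a\le b$, let $\Psi_{a,b}\in\cH$ be obtained by applying $T_a,\dots,T_{b-1}$ to $\iota_{x_a}\otimes\cdots\otimes\iota_{x_b}$. The two outer factors are regarded as subspaces $\bar J_{x_a}\subset\cH_{L_{x_a}}$ and $J_{x_b}\subset\cH_{R_{x_b}}$.

These are invariant unit vectors. On $[x_a,x_b)$ the state $\Psi_{a,b}$ agrees with the valence bond state $\omega$ defined by all the $T_k$. On a fixed local observable, its value does not depend on $b$ once $b$ is large.

The operator $M=S(S^*S)^{-3/2}S^*\in\cA_{[x,y)}$ satisfies $MS=T_k$ and $\|M\|\le2$. Moreover $P^L_xP^R_y\Omega=P^L_xP^L_y\Omega=P^R_yP^R_x\Omega$. Hence
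\begin{equation}\label{eq.two}
\Psi_{k,k+1}=b_L\Omega=b_R\Omega,\qquad b_L\in\cB(\cH_{L_y}),\quad b_R\in\cB(\cH_{R_x}),\quad\|b_L\|,\|b_R\|\le C .
\end{equation}
By \eqref{eq.SS} we also have
\begin{equation}\label{eq.close}
\|\Psi_{k,k+1}-(p_xp_y)^{-1/2}P^L_xP^R_y\Omega\|\le Cf(\ell).
\end{equation}

\subsection{Connecting different approximants}

Both $\Psi_{k,k}$ and $\Psi_{k,k+1}$ lie in $\bar J_x\otimes\cH_{R_x}$. View this as a half-chain whose first site $\bar J_x$, placed at $x-1$, is virtual. Let $\cN_n$ be the algebra of its sites in $[y-2^n,y+2^n)$. We check the hypotheses of Lemma~\ref{lem.rot}, with $\Psi_{k,k}$ in the role of $\Omega$, with $\xi=\Psi_{k,k+1}$ and $\epsilon_n=\min\{2,Cf(2^n)\}$.

Since $\Psi_{k,k}=p_x^{-1/2}P^L_x\Omega$, the bound \eqref{eq.M} shows that this vector satisfies \eqref{eq.mix} on the half-chain, with $Cf$ in place of $f$. Applying this in the two buffers gives (a).

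For (b), put $r=2^n$. By \eqref{eq.M} and \eqref{eq.two}, each of the two states on $L_{y-r}\cup R_{y+r}$ is within $Cf(r)$ of the product of its left marginal with $\rho_{R_{y+r}}$. If $r>\ell$, the half-chain has no site in $L_{y-r}$, and (b) follows. If $r\le\ell$, then $(P^R_y\Omega)|_{L_{y-r}}$ is within $f(r)$ of $p_y\rho_{L_{y-r}}$. Compress this by $P^L_x$ and use \eqref{eq.close}. The two left marginals differ by at most $Cf(r)$, which proves (b).

Lemma~\ref{lem.rot} now gives generators $a_n$. Those with $2^{n+1}>\ell$ may act on the virtual site. We replace them by
\[
T_{k-1}(1_{J_{x-\ell}}\otimes a_n)T_{k-1}^* ,
\]
and leave the others unchanged. The new generators are invariant physical operators supported in $[y-2^{n+2},y+2^{n+2})$. Their norms are at most $f_0(2^n)$, with $f_0\in\cF$ independent of $k$ and $\ell$.

For $a<k$, the vectors $\Psi_{a,k}$ and $\Psi_{a,k+1}$ arise from $\Psi_{k,k}$ and $\Psi_{k,k+1}$ by adjoining the same bonds and applying the same isometries, the last of which is $T_{k-1}$. On the range of $T_{k-1}$, the new gates act as the old ones did on the virtual site. Their product $w_{k+1}\in\cA$ therefore satisfies, as states,
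\begin{equation}\label{eq.step}
\Psi_{a,k+1}=\Psi_{a,k}\circ\Ad(w_{k+1})\qquad\text{for all }a<k .
\end{equation}
The mirror construction gives unitaries $w'_{k-1}$, localized in the same way at $x_{k-1}$, with $\Psi_{k-1,b}=\Psi_{k,b}\circ\Ad(w'_{k-1})$ for all $b>k$.

\subsection{Proof of Proposition~\ref{prop.normal}}

Take $\ell$ even and at least the threshold of Lemma~\ref{lem.prod} for $f_0$.

The sweeps need one block to start from. By \eqref{eq.two}, \eqref{eq.M} and its mirror image, $\Psi_{0,1}$ and $\Omega$ differ by at most $Cf(r-\ell)$ outside $[-r,r)$, for $r\ge\ell$. Apply Lemma~\ref{lem.rot} with $\cN_n=\cA_{[-2^n,2^n)}$. It gives a single unitary connecting $\psi$ to $\Psi_{0,1}$. This unitary defines an equivariant LGA, by Lemma~\ref{lem.prod} with only one nontrivial $w_k$.

By \eqref{eq.step}, $\Psi_{0,b}=\Psi_{0,1}\circ\Ad(w_2\cdots w_b)$. Lemma~\ref{lem.prod} shows that the weak$^*$ limit $\Psi_{0,\infty}$ is $G$-equivalent to $\Psi_{0,1}$. For $N\ge1$ and every $b\ge1$ we have $\Psi_{-N,b}=\Psi_{0,b}\circ\Ad(w'_{-1}\cdots w'_{-N})$. Let first $b\to\infty$ and then $N\to\infty$. The mirror image of Lemma~\ref{lem.prod} shows that $\omega$ is $G$-equivalent to $\Psi_{0,\infty}$. \qed

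\section{Stable classification and homogeneous chains}

We repeatedly use the inclusion
\begin{equation}\label{eq.tri}
J\otimes\bar J'\into(J\otimes\bar J'')\otimes\overline{(J'\otimes\bar J'')} .
\end{equation}
Suppose that the on-site representations are continuous. Then \eqref{eq.tri} shows that all $J_x\otimes\bar J_y$ in an edge sequence are continuous, and that equivalent sequences have the same class $[J_0]\in\Br(G)$. Conversely, if $[J_0]=[J_0']$, it shows that after one change of phases all $J_x\otimes\bar J'_y$ are continuous linear representations.

\begin{proof}[Proof of Corollary~\ref{cor.stable}]
Leading Schmidt spaces multiply under stacking, and a product of invariant vectors has the trivial edge sequence. So the map is a well-defined homomorphism. Valence bond states with $\cH_j=J\otimes\bar J$ show that it is onto.

Let $\psi,\psi'$ live on chains $(\cH_j),(\cH'_j)$ and have the same class. Adjust phases as above and put
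\[
E_j=(J_j\oplus J'_j)\otimes\overline{(J_{j+1}\oplus J'_{j+1})},\qquad
M_j=\bar\cH_j\oplus\bar\cH'_j\oplus(\bar\cH_j\otimes\bar\cH'_j\otimes E_j).
\]
These have bounded dimension. Stack $\psi$ with invariant vectors in $\cH'_j\otimes M_j$, and $\psi'$ with invariant vectors in $\cH_j\otimes M_j$. The edge sequences do not change. Both states now live on the chain $\cH_j\otimes\cH'_j\otimes M_j$, whose $j$-th site contains $E_j$. On that chain the sequences are equivalent with $r=1$, and Theorem~\ref{thm.main} applies.
\end{proof}

For the rest of this section the chain is homogeneous. States and operators are invariant under $G$ exactly when they are invariant under $\Gamma$, so we take $G=\Gamma$. The subgroup $U(1)$ acts on each $J_x$ by scalars. Thus $J_0$ defines the class $\sigma\in\Br(K)$.

A continuous linear representation $E$ of $\Gamma$ has \emph{degree} $n$ if $z\in U(1)$ acts as $z^n$. Let $q(E)\in\fq^*$ assign to $Q$ the normalized trace of its action on $E$. This is additive under tensor products and odd under conjugation. With $d_i=\dim V_i$, the determinant $\det V_i\into V^{\otimes d_i}$ has $q=d_iq_i$.

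\begin{lemma}\label{lem.rep}
Fix a continuous finite-dimensional representation $M$ of $\Gamma$. There is an $m$ such that $E\into V^{\otimes n}$ whenever $E$ has degree $n$, $E\otimes\bar E\into M$, and $q(E)=\sum_it_iq_i$ with all $t_i\ge m$.
\end{lemma}
\begin{proof}
Put $k_i=\lfloor t_i/d_i\rfloor$ and write $E=E'\otimes\bigotimes_i(\det V_i)^{k_i}$. Then $q(E')$ is bounded and $E'\otimes\bar E'\into M$. Consider any Hermitian generator of $\Gamma$. The differences of its eigenvalues on $E'$ are bounded. Their mean is bounded too, since it equals $q(E')$ evaluated on the $\Gamma$-average of the generator, which lies in $\fq$. So $E'$ has bounded dimension and bounded weights. Its restriction to the unitary subgroup $\Gamma_0\subset\Gamma$ therefore ranges over finitely many isomorphism classes.

Let $D=\dim V$. Every irreducible representation of $\Gamma_0$ occurs in some $V^{\otimes a}\otimes\bar V^{\otimes b}$, and $\bar V\otimes\det V\into V^{\otimes(D-1)}$. Since $D\ge2$, $(\det V)^2$ occurs at least twice in $V^{\otimes2D}$, so multiplicities can be made as large as we wish. Hence there is one $k$ such that each possible $E'\otimes(\det V)^k$ embeds, over $\Gamma_0$, in the tensor power of $V$ of the same degree. As $\det V=\bigotimes_i\det V_i$, there is an injective $\Gamma_0$-intertwiner $S:E\to V^{\otimes n}$ once all $k_i\ge k$.

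If $\Gamma$ contains an antiunitary $g$, put $S'=gSg^{-1}$. Then $S_1=(S+S')/2$ and $S_2=(S-S')/2i$ are $\Gamma$-intertwiners. The map $S_1+tS_2$ is injective at $t=i$, hence for all but finitely many $t$, hence for some real $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hom}]
(i) The index is invariant by \eqref{eq.tri}. Each term $H(s,S)$ of an equivariant TDI commutes with $\sum_{j\in S}Q_j$. So only terms that straddle $x$ or $y$ change $\sum_{x\le j<y}Q_j$, and $N_\psi$ changes by a bounded amount.

For a valence bond state, $N(x,y)=q(J_x\otimes\bar J_y)$ at the cuts, because each block is maximally mixed on the range of $T_k$. Also, $q(J_x\otimes\bar J_y)$ is additive along the chain and lies in $(y-x)\Delta$ for $y-x\ge r$, so it has bounded increments. Proposition~\ref{prop.normal} now gives, for every $G$-state,
\[
q(J_x\otimes\bar J_y)=N_\psi(x,y)+O(1).
\]

Suppose that the indices agree and $N_\psi-N_{\psi'}$ is bounded. Choose phases so that $J_0\otimes\bar J'_0$ is a continuous linear representation of $K$. By \eqref{eq.tri}, $E=J_x\otimes\bar J'_y$ is continuous of degree $y-x$, and $E\otimes\bar E\into(V\otimes\bar V)^{\otimes2r}$ for a fixed $r$. Moreover $q(E)=N_\psi(x,y)+O(1)$. If $\psi$ is unsaturated and $y-x$ is large, then $q(E)=\sum t_iq_i$ with all $t_i\ge c(y-x)$. Lemma~\ref{lem.rep} gives $J_x\prec J'_y$, and likewise $J'_x\prec J_y$. Apply Theorem~\ref{thm.main}.

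(ii) Let $J_*$ represent the given index, and write $\nu=\sum t_iq_i$ with $t_i>0$ and $\sum t_i=1$. Put
\[
E_x=V^{\otimes e_x}\otimes\bigotimes_i(\det V_i)^{\lfloor xt_i/d_i\rfloor},
\]
where $0\le e_x<\dim V$ is chosen to make the degree equal to $x$. Then $q(E_x)=x\nu+O(1)$. By Lemma~\ref{lem.rep}, $J_x=J_*\otimes\bar E_x$ is an edge sequence. An associated valence bond state has the required index and profile.

(iii) If $\fq=\RR1$, then $\Delta$ is a point, every state is unsaturated, and all profiles coincide. Otherwise $\Delta$ has positive dimension. Both claims follow from (i) and (ii).

(iv) Choose $Q\ge0$ in $\fq$ with kernel $V_\nu$. Its mean in $\psi$ vanishes, so by periodicity $\psi$ is supported on $V_\nu$. The invariant charges of $V_\nu$ are the restrictions of those of $V$, by averaging. Hence $\psi$ is unsaturated on the smaller chain, and it has the same edge sequence there.

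It remains to see that equivalence on the full chain implies equivalence on the smaller one; the converse is clear from Theorem~\ref{thm.main}. If $J_x\prec J'_y\prec J_z$ on the full chain and $z-x$ is large, then $q(J_x\otimes\bar J'_y)(Q)$ and $q(J'_y\otimes\bar J_z)(Q)$ are nonnegative. Their sum is $q(J_x\otimes\bar J_z)(Q)=0$. So both embeddings take values in tensor powers of $V_\nu$. Now apply (i) on the smaller chain; if $\dim V_\nu=1$ there is only one state.
\end{proof}

\section{Gapped ground states}\label{sec.gap}

We prove (d)$\Rightarrow$(c) of Theorem~\ref{thm.states}. Let $\psi$ be a gapped ground state of $H$, with time evolution $\tau_t$. For a finite interval $I$, the GNS space factorizes as $\cH_I\otimes\cH_{I^c}$, because $\cA_I$ is a matrix algebra. Put
\[
\eta(r)=\sup_I\big\|\psi|_{I\cup(I^{+r})^c}-\psi|_I\otimes\psi|_{(I^{+r})^c}\big\| .
\]
It suffices to show that $\eta$ decays faster than every power. We first show that $\eta\to0$, and then improve the rate.

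\subsection{Schmidt decompositions}

The next proof follows \cite{ALV,AKLV}. For few-body long-range interactions on finite chains, an area law was obtained along similar lines in \cite{KS}.

\begin{lemma}\label{lem.area}
For each $\epsilon>0$ there is an $\mathsf R$ such that every finite interval $I$ carries a projection $P\in\cA_I$ of rank at most $\mathsf R$ with $\|(1-P)\Omega\|\le\epsilon$.
\end{lemma}
\begin{proof}
Let $\ell$ be large, and put $p=\ell^4$, $m=p^2$ and $\delta=1/\ell$. If $|I|\le2p\ell$, take $P=1$. Otherwise partition $\ZZ$, by signed distance from the boundary of $I$, into a core $Z_0$, shells $Z_1,\dots,Z_{2p}$ and an exterior $Z_{2p+1}$. Each shell consists of two intervals of length $\ell$, and $I=Z_0\cup\dots\cup Z_p$.

\emph{Truncation.} The terms of $H$ that meet two non-adjacent regions have total norm at most $Cp\ell\tilde f(\ell)\le\delta$. Subtracting them from $\mathsf H$ leaves
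\[
\mathsf H'=h_{\rm in}+h_{\rm out}+B,\qquad B=h_0+\dots+h_{2p}+\text{const}.
\]
Here $h_i$ acts on $Z_i\cup Z_{i+1}$ with $\|h_i\|\le C\ell$, and $h_{\rm in}$ acts on $Z_0$. The operator $h_{\rm out}$ is bounded below and generates the dynamics of the terms inside $Z_{2p+1}$. It thus acts only on the exterior tensor factor. Choose the constant so that the spectra of $h_{\rm in}$ and $h_{\rm out}$ have infimum zero. Then $\|B\|\le C\ell^5$.

Define $\tilde H=\min(h_{\rm in},t)+\min(h_{\rm out},t)+B$, and let $\Pi$ project onto $\{h_{\rm in}\le t,\ h_{\rm out}\le t\}$. Only $h_0$ and $h_{2p}$ fail to commute with $\Pi$, so $b:=\|\Pi B(1-\Pi)\|\le C\ell$ for every $t$. We can therefore choose $t\le C\ell^5$ with $t\ge\|B\|+b^2/\delta+\gamma$. On $\operatorname{Ran}\Pi$ the quadratic forms of $\tilde H$ and $\mathsf H'$ agree. On its complement, $\tilde H\ge t-\|B\|$. The cross terms are at least $-\delta\Pi-(b^2/\delta)(1-\Pi)$. Hence
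\[
\tilde H\ge\gamma-2\delta-\gamma\,|\Pi\Omega\rangle\langle\Pi\Omega|,\qquad\langle\Omega,\tilde H\Omega\rangle\le\langle\Omega,\mathsf H'\Omega\rangle\le\delta .
\]
So $\tilde H$ has a simple ground vector $\tilde\Omega$, a gap of at least $\gamma-3\delta$, and norm at most $C\ell^5$. Moreover $1-|\langle\Omega,\tilde\Omega\rangle|^2\le3\delta/\gamma$.

\emph{Rank of polynomials.} Any polynomial of degree $m$ in $\tilde H$ has operator Schmidt rank at most $\mathsf R=e^{C\ell^5}$ between $I$ and $I^c$. To see this, multiply $h_1,\dots,h_p$ by variables $z_1,\dots,z_p$ and expand $\tilde H^n$, $n\le m$. There are at most $(m+1)^p$ monomials, and in each of them some $z_i$ has degree $a\le p$.

By interpolation in the other variables, the coefficient of that monomial is a combination of at most $(m+1)^p$ coefficients of $z_i^a$ in expressions $(X+z_ih_i+Y)^n$. Here $X$ acts on $Z_0\cup\dots\cup Z_i$ and $Y$ on the rest. Each such coefficient is a sum of at most $(m+1)^p$ words, with $a$ factors $h_i$ and $a+1$ powers of $X+Y$. Across the cut after $Z_i$, each $h_i$ has rank at most $d^{4\ell}$ and each power has rank at most $m+1$. Moving the cut to the boundary of $I$ costs a factor at most $d^{4\ell p}$. The product of these counts is at most $e^{C\ell^5}$.

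\emph{Conclusion.} A rescaled Chebyshev polynomial of degree $m$ in $\tilde H$ gives an operator $\mathsf K$ with $\mathsf K\tilde\Omega=\tilde\Omega$ and
\[
\|\mathsf K-|\tilde\Omega\rangle\langle\tilde\Omega|\|\le\zeta:=2e^{-cm\ell^{-5/2}}=2e^{-c\ell^{11/2}} .
\]
Thus $\mathsf R\zeta^2\to0$ as $\ell\to\infty$. Let $\xi$ be a unit product vector with maximal overlap $\mu=\langle\tilde\Omega,\xi\rangle>0$. Since $\mathsf K\xi$ has Schmidt rank at most $\mathsf R$,
\[
\mu=\langle\tilde\Omega,\mathsf K\xi\rangle\le\mu\sqrt{\mathsf R}\,\|\mathsf K\xi\|\le\mu\sqrt{\mathsf R(\mu^2+\zeta^2)} .
\]
So $\mu^2\ge1/(2\mathsf R)$ and $\|\mathsf K\xi/\mu-\tilde\Omega\|\le\zeta\sqrt{2\mathsf R}$. Let $P$ project onto the support of $(\mathsf K\xi)|_I$, and take $\ell$ large.
\end{proof}

\subsection{Locality of states}

\begin{lemma}\label{lem.slow}
$\eta(r)\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
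We first bound correlations as in \cite{HK}. Let $A\in\cA_I$ and $B\in\cA_{(I^{+r})^c}$ be contractions, with $\psi(A)=0$. The function $h(t)=\psi([B,\tau_t(A)])$ equals $\int e^{itE}d\nu(E)$ for a measure $\nu$ on $\{|E|\ge\gamma\}$. This measure has total variation at most $2$, and $\int\operatorname{sgn}(E)\,d\nu=2\psi(AB)$. Since $\int e^{-t^2/s^2}\sin(tE)\,dt/t=\pi\operatorname{erf}(sE/2)$,
\[
|\psi(AB)|\le\frac1{2\pi}\int e^{-t^2/s^2}\frac{|h(t)|}{|t|}\,dt+\operatorname{erfc}(s\gamma/2).
\]
By (L1), $|h(t)|\le2|t|e^{\mathsf v|t|}F(r)$. Take first $s$ and then $r$ large. Connected correlations of contractions are thus bounded by some $\chi(r)\to0$, uniformly in $I$.

Now let $A$ be any contraction on $I\cup(I^{+r})^c$, and take $P$ from Lemma~\ref{lem.area}. Replacing $A$ by $PAP$ changes its expectation in either state in the definition of $\eta$ by at most $2\epsilon$. In matrix units, $PAP$ is a sum of $\mathsf R^2$ products of contractions. So $\eta(r)\le4\epsilon+\mathsf R^2\chi(r)$.
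\end{proof}

\begin{lemma}\label{lem.contract}
For all large $r$ and every finite interval $I$, there is a projection $\Pi\in\cA_{I^{+3r}}$ with $\|(1-\Pi)\Omega\|\le\tilde f(r)$ and the following property. If $\cM$ is a finite-dimensional spectator system, $A\in\cA_I\otimes\cB(\cM)$ and $(\psi\otimes\mathrm{id})(A)=0$, then $\|\Pi A\Pi\|\le\|A\|/4$.
\end{lemma}
\begin{proof}
Let $\epsilon=10^{-4}$, and take $r$ large enough that $\eta(r)\le\epsilon$ and $F(r)<1$. Lemma~\ref{lem.test}, with inner region $I^{+r}$, gives $\Theta\in\cA_{I^{+2r}}$ with $\psi(\Theta)\ge1-\epsilon$. Put
\[
w(t)=\frac{e^{-t^2/s^2}}{\sqrt\pi\,s},\qquad e^{(\mathsf v+1)^2s^2/4}=F(r)^{-1/2},\qquad e_t=|t|e^{\mathsf v|t|}F(r).
\]
Then $\int w(t)e_t\,dt\le2F(r)^{1/2}$, and $e^{-\gamma^2s^2/4}$ is a fixed positive power of $F(r)$.

Let $H'$ be the sum of the terms in $I^{+3r}$, and define $\tilde\Theta=\int w(t)e^{itH'}\Theta e^{-itH'}dt$. By (L1) and the gap, $\|\tilde\Theta\Omega-\psi(\Theta)\Omega\|\le\tilde f(r)$. The spectral projection $\Pi$ of $\tilde\Theta$ onto $[1-2\epsilon,1]$ therefore satisfies $\|(1-\Pi)\Omega\|\le\tilde f(r)/\epsilon$.

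Let $\|A\|\le1$, let $v\in\operatorname{Ran}\Pi\otimes\cM$ be a unit vector, and put $v_t=e^{-itH'}v$. Then $\int w(t)\langle v_t,(1-\Theta)v_t\rangle dt\le2\epsilon$. Set $A_t=\tau^{I^{+r}}_{-t}(A)$. By (L1), $\langle v,Av\rangle$ is within $2e_t$ of $\langle v_t,A_tv_t\rangle$. Since $\psi$ is stationary, $\|(\psi\otimes\mathrm{id})(A_t)\|\le e_t$. Lemma~\ref{lem.test} gives
\[
|\langle v,Av\rangle|\le3e_t+4\langle v_t,(1-\Theta)v_t\rangle^{1/2}.
\]
Integrating against $w$, we find $|\langle v,Av\rangle|\le6F(r)^{1/2}+4\sqrt{2\epsilon}\le1/8$ for large $r$. The norm of an operator is at most twice its numerical radius.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(c) in Theorem~\ref{thm.states}]
Fix a large $r$, a finite interval $I$, and a finite set $X$ disjoint from $I^{+3r^2}$. Treat $X$ as the spectator, and let $\mathcal E=\psi|_{X^c}\otimes\mathrm{id}_X$. For $0\le j\le r$, let $\kappa_j$ be the supremum of $|\psi(A)|$ over contractions $A\in\cA_{I^{+3rj}}\otimes\cA_X$ with $\mathcal E(A)=0$.

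Given such an $A$ with $j<r$, take $\Pi$ from Lemma~\ref{lem.contract} for the interval $I^{+3rj}$. Put $A'=\Pi A\Pi$, and let $\delta=\tilde f(r)$ be the bound in that lemma. Then
\[
|\psi(A)-\psi(A')|\le2\delta,\qquad\|\mathcal E(A')\|\le2\delta,\qquad\|A'-\mathcal E(A')\|\le1/2 .
\]
Thus $\kappa_j\le\kappa_{j+1}/2+4\delta$, and $\kappa_0\le2^{-r}+8\delta$.

For arbitrary $A\in\cA_I\otimes\cA_X$ we have $\psi(A)-(\psi|_I\otimes\psi|_X)(A)=\psi(A-\mathcal E(A))$. Hence
\[
\eta(3r^2)\le2^{1-r}+16\tilde f(r).
\]
Since $\eta$ is non-increasing, it decays faster than every power. Taking $I=[y,y')$ and letting $y'\to\infty$ gives \eqref{eq.mix}.
\end{proof}

\end{document}
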